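\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gr}{\mathrm{gr}}

\title{Signs and gradings in spanning-tree models for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give spanning-tree complexes, with differentials in closed form, that determine the odd and the even Khovanov homology of every link over $\Z$. In the odd case this removes the sign ambiguity from Manion's complex and corrects its treatment of torsion. In the even case the twisting variables generate a Clifford algebra, and the complex also computes Bar-Natan's deformation. An explicit operator on either complex recovers the homological grading.
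\end{abstract}

\maketitle

\section{Introduction}

Roberts \cite{Roberts} added a ``vertical'' differential to the characteristic-2 Khovanov complex. He found that the result retracts onto a complex generated by the spanning trees of the Tait graph, whose differential has a short formula. Jaeger \cite{Jaeger} proved that for knots this twisting does not change the $\delta$-graded reduced homology. Manion \cite{Manion} carried the twisting over to odd Khovanov homology \cite{ORS} with $\Z$ coefficients, and found each entry of the spanning-tree differential up to an undetermined sign. These models keep only the $\delta$-grading, and none treats even Khovanov homology outside characteristic 2. The older spanning-tree complexes of Champanerkar--Kofman \cite{CK} and Wehrli \cite{Wehrli} are integral and bigraded, but their differentials have no known closed form. Banerjee, Chakraborty and Das \cite{BCD} express such a differential as a sum over the paths of a Morse matching.

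We give closed formulas, with all signs, for both theories and all links, and we recover the second grading.

Let $L$ be an oriented link with a basepoint. Choose a connected diagram in $S^2$ with at least one crossing, and color its faces black and white. The Tait graph $\Gamma$ has the black faces as vertices and the crossings as its edge set $E$. Order and orient the edges arbitrarily. Put $\sigma_e=1$ if the $1$-resolution at $e$ joins the black faces and $\sigma_e=-1$ otherwise, and write $E=E_+\sqcup E_-$ accordingly.

Let $S$ be obtained from a polynomial ring $\Z[t,\lambda]$ by inverting every polynomial whose coefficients have greatest common divisor $1$. Here $t$ is a finite set of variables, indexed in the odd theory by $E$ and in the even theory by marks on the diagram.

Suppose that $T$ and $T-e+f$ are spanning trees. Let $B\colon E\to\{0,\pm1\}$ be the signed cut between the components of $T-e$, and let $Z\colon E\to\{0,\pm1\}$ be the signed cycle of $T+f$. Normalize them by $B(f)=Z(f)=1$, and set
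\begin{equation}\label{ab}
a=\sum_{g\in E}\sigma_gB(g)\,t_g,\qquad b=\sum_{g\in E}Z(g)\,t_g .
\end{equation}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The reduced odd Khovanov complex of $L$, tensored with $S$, is $\delta$-graded homotopy equivalent to the free $S$-module on the spanning trees with differential
\begin{equation}\label{oddformula}
\partial T=\sum_{e,f}(-1)^{\#\{g\in E_-\setminus T\,:\,g<e\}}\Big(\frac1a-\frac1b\Big)(T-e+f).
\end{equation}
The sum is over $e\in T\cap E_-$ and $f\in E_+\setminus T$ such that $T-e+f$ is a tree.

\item Let $R$ be the Clifford algebra over $S$ with anticommuting generators $w_i$ and $w_i^2=t_i$. The reduced Bar-Natan complex of $L$ over $\Z[H]$, tensored with $R$, is $\delta$-graded homotopy equivalent to the spanning-tree complex with differential \eqref{evenformula}. Setting $H=0$ gives reduced even Khovanov homology.

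\item Each of these complexes carries an explicit operator $G$. It is a product of matrices that connect only trees differing by at most one exchange of edges. On homology, the $\lambda^i$-eigenspace of $G$ is the part in homological degree $i$.
\end{enumerate}
\end{theorem}

For a knot with $H=0$, the complex in (2) is the free $R$-module on the trees, and
\[
\partial T=\sum_{e,f}\varphi\cdot\big(w_{T-e}^{-1}-w_{T+f}^{-1}\big)(T-e+f).
\]
The sum has the same range as in \eqref{oddformula}. The sign $\varphi$ is the product of the usual cube signs along $T\to T-e\to T-e+f$. The element $w_A$ is a signed sum of the generators on the circle of the resolution $A$ that misses the basepoint. For links, the coefficient module has one polynomial and one exterior variable for each additional component.

The ring $S$ is a principal ideal domain in which every prime number stays prime, and $R$ is free of finite rank over $S$. So the theorem determines the bigraded integral homology groups, including all torsion. It also gives the unreduced groups: add a split unknot carrying the basepoint, and connect the diagram by a Reidemeister II move. Note that $G$ splits the homology by degree. We do not claim that it splits the chain complex.

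Part (1) does not use the weights of \cite{Manion}, and this change is necessary. The proof in \cite{Manion} slides a mark along one strand of a crossing and asserts the slide along the other strand by analogy. Only one of these slides is available in general. In Section~\ref{example} we show that the twisted complex of \cite{Manion} gives the wrong answer modulo $3$ for a pretzel knot.

\subsection{Sources of the ideas.}
Moving a mark by conjugating with a reversed saddle is Jaeger's idea, and the cancellation down to trees follows Roberts. Reversed saddles serve as homotopies in \cite{HN,BLS}, and as terms of a deformed differential in \cite{BS,Sano}. Descriptions of odd Khovanov homology by cuts and cycles appear in \cite{Bloom,DL}, and an algorithm for sign assignments appears in \cite{Schuetz}. The different behavior of the two strands at a crossing in the odd theory underlies the work of Migdail--Wehrli \cite{MW} and Ebert--Schelstraete \cite{ES}. Both papers find nontrivial dot actions on the knot of Section~\ref{example}, so we claim no priority for that phenomenon.

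\section{The construction}\label{construction}

We use the odd theory of \cite{ORS} and the even theory of \cite{BN}. The arcs of the diagram between consecutive crossings are called \emph{segments}.

A subset $A\subset E$ determines the resolution that joins the black faces at the crossings in $A$ and the white faces at the others. Let $k(A)+1$ be its number of circles, and let $\ell(A)$ be its number of $1$-resolved crossings. Then $k(A)=0$ exactly when $A$ is a spanning tree.

In both theories, the reduced chain group at $A$ has a basis of squarefree monomials in $k(A)$ variables. Give a monomial of degree $m$ the auxiliary degree
\[
\mu=2m-k(A).
\]
Its homological grading is $\gr=\ell-n_-$, and its $\delta$-grading is $\delta=\gr-q/2=(\ell+\mu-n_+)/2$. Here $q$ is the quantum grading and $n_\pm$ count the positive and negative crossings. Differentials raise $\delta$ by $1$.

\subsection{The odd complex.}
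We first describe the odd complex in a way that needs no choice of sign assignment.

Let $V_b$ and $V_w$ be the groups of integer combinations of black faces and of white faces, respectively, with coefficient sum zero. Put $V=V_b\oplus V_w$. For $e\in E$, let $\beta_e\in V_b$ be the head of $e$ minus its tail, and let $\zeta_e\in V_w$ be the white face on its left minus the one on its right. Set
\[
\alpha_e=\beta_e+\zeta_e,\qquad z_e=\zeta_e-\sigma_e\beta_e .
\]
For $A\subset E$, define
\[
M_A=\langle\beta_e:e\in A\rangle,\qquad N_A=\langle\zeta_e:e\notin A\rangle,\qquad V_A=V/(M_A+N_A).
\]
An element of $V_A$ is a sum-zero combination of the black regions of the resolution together with a sum-zero combination of its white regions. In particular, $M_A$ and $N_A$ are direct summands.

The regions are the vertices of a tree whose edges are the circles. Sending a circle to the sum of its two adjacent regions therefore identifies the group generated by differences of circles with $V_A$. Thus $\Lambda V_A$ is the reduced chain group of \cite{ORS}. The difference of the circles through the two arcs at $e$ is $\beta_e$ if $e\notin A$, and $\zeta_e$ if $e\in A$. For $e\notin A$, exactly one of the following holds:
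\begin{enumerate}
\item[(I)] $\beta_e\notin M_A$ and $N_{A+e}=N_A$, so adding $e$ merges two circles;
\item[(II)] $M_{A+e}=M_A$ and $\zeta_e\notin N_{A+e}$, so adding $e$ splits a circle.
\end{enumerate}

Let $\mathcal E$ be the exterior algebra on $V$ and further generators $\gamma_e$, $e\in E_-$. Let $\iota_e$ be the contraction dual to $\gamma_e$. Let $\gamma_A$ be the product of the $\gamma_e$ with $e\in E_-\setminus A$, in increasing order. Let $\omega_A$ generate the top exterior power of $M_A$, and use the same generator whenever $M_A=V_b$. Put
\[
g_A=\gamma_A\,\omega_A,\qquad C_A=g_A\cdot\Lambda V\ \subset\ \mathcal E/(N_A),\qquad C=\bigoplus_AC_A .
\]
The map $y\mapsto g_Ay$ identifies $\Lambda V_A$ with $C_A$.

For $e\notin A$, the following operators on $\mathcal E$ induce maps between summands. Elements of $\mathcal E$ act by left multiplication.
\[
\begin{array}{lll}
e\in E_+:\quad& d_e=\alpha_e\colon C_A\to C_{A+e},\quad& h_e=1\colon C_{A+e}\to C_A,\\[2pt]
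e\in E_-:& d_e=\gamma_e\colon C_{A+e}\to C_A,& h_e=\iota_e\alpha_e\colon C_A\to C_{A+e}.
\end{array}
\]
The operator $1$ is well defined because $\omega_A$ divides $\omega_{A+e}$ and $N_{A+e}\subset N_A$. The operator $\alpha_e$ is well defined because it acts as $\beta_e$ in case (I), where $\omega_{A+e}=\pm\beta_e\omega_A$, and as $\zeta_e$ in case (II), where $\zeta_e(N_A)\subset(N_{A+e})$. Extend the maps by zero on the other summands, and put $d=\sum_e d_e$.

\begin{lemma}\label{relations}
The $d_e$ anticommute with each other and with multiplication by elements of $V$. The map $h_e$ commutes with $V$, with every $h_f$, and with $d_f$ for $f\ne e$. Moreover,
\[
d_e^2=h_e^2=0,\qquad d_eh_e-h_ed_e=z_e,\qquad h_ez_e=0 .
\]
\end{lemma}

\begin{proof}
Compositions may be computed in $\mathcal E$. There $d_e$ is odd and $h_e$ is even, and operators belonging to different crossings commute in the graded sense with each other and with $V$. The squares vanish because each map changes the resolution at $e$ in a fixed direction.

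Multiplication by $\zeta_e$ is zero on $C_A$, and multiplication by $\beta_e$ is zero on $C_{A+e}$. So each of them vanishes on the source or the target of $h_e$, which gives $h_ez_e=0$. For $e\in E_+$, the commutator is $\alpha_e=\zeta_e$ on $C_{A+e}$ and $-\alpha_e=-\beta_e$ on $C_A$. For $e\in E_-$, it is $\gamma_e\iota_e\alpha_e=\beta_e$ on $C_A$ and $-\iota_e\alpha_e\gamma_e=\zeta_e$ on $C_{A+e}$.
\end{proof}

Recall the definition in \cite{ORS}. A merge is the quotient map. A split is left multiplication by the difference of the two new circles, in an order fixed by an arrow at the crossing. A sign assignment must make every face of the cube anticommute. It must also satisfy a condition on the faces given by two interlaced arcs on one circle, where both composites vanish. These \emph{exceptional} faces come in two oriented kinds, $X$ and $Y$. The product of the four signs must be $1$ on one kind and $-1$ on the other.

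\begin{proposition}\label{isodd}
$(C,d)$ is the reduced odd Khovanov complex, for a suitable sign assignment.
\end{proposition}

\begin{proof}
Choose the arrows so that a split multiplies by $\zeta_f$ for $f\in E_+$ and by $\beta_e$ for $e\in E_-$. By (I) and (II), every component of $d$ is plus or minus the corresponding map of \cite{ORS}. This defines a sign on each edge of the cube. On a nonexceptional face the composites are nonzero on $1\in\Lambda V_A$, so Lemma~\ref{relations} shows that the signs satisfy the required condition.

Consider an exceptional face with initial vertex $A$. Its two arcs lie on opposite sides of a circle. So one belongs to some $e\in A\cap E_-$ and the other to some $f\in E_+\setminus A$. In $V_{A-e}$ we have $\beta_f=m\beta_e$ with $m=\pm1$. The arrow at $f$ runs along $f$, in a direction fixed once for all of $E_+$. So $m$ records which way that arrow points between the two circles created at $e$. Up to orientation-preserving diffeomorphism, the unoriented configuration with a distinguished arc is unique, and it has a rotation reversing both arcs. Hence the two values of $m$ correspond to the two kinds $X$ and $Y$.

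Changing the sign of one generator $g_{A'}$ does not affect the product of the four signs. So we may take
\[
g_A=g_{A+f}=\gamma_A\beta_e\omega',\qquad g_{A-e}=\gamma_e\gamma_A\omega',\qquad g_{A-e+f}=\gamma_e\gamma_A\beta_e\omega',
\]
where $\omega'=\omega_{A-e}$. Let $j$ and $j'$ be the degrees of $\gamma_A$ and $\omega'$. Then
\begin{align*}
d_eg_A&=(-1)^{j'}g_{A-e}\,\beta_e,& d_fg_{A-e}&=(-1)^{j+1}m\,g_{A-e+f},\\
d_fg_A&=(-1)^{j+j'+1}g_{A+f}\,\zeta_f,& d_eg_{A+f}&=g_{A-e+f}.
\end{align*}
The product of the four signs is $m$, as required.
\end{proof}

Using $\beta_e-\zeta_e$ in place of $\alpha_e$ gives the opposite convention for $X$ and $Y$. Negating $V_w$ identifies the two complexes, so the convention does not matter.

The \emph{odd twisted complex} is $C\otimes S$ with differential
\[
D=d+\theta,\qquad\theta=\sum_{e\in E}t_ez_e .
\]

\subsection{The even complex.}
In the even theory we reuse the names $C$, $d_e$ and $h_e$. Now $C_A$ is the $\Z[H]$-algebra with one generator $x_O$ for each circle $O$. The relations are $x_O^2=Hx_O$, and $x_O=0$ for the circle through the basepoint. A merge identifies two generators. A split into $O'$ and $O''$ multiplies by $x_{O'}+x_{O''}-H$. Put
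\[
\varphi_e(A)=(-1)^{\#\{g<e\,:\,g\text{ is $1$-resolved in }A\}}.
\]
Let $d_e$ be $\varphi_e$ times the saddle from the $0$-resolution at $e$ to the $1$-resolution, and let $h_e$ be $\varphi_e$ times the reverse saddle. With $d=\sum d_e$, this is the reduced Bar-Natan complex.

For a segment $s$, let $x_s$ be multiplication by the generator of the circle containing $s$. It commutes with all saddles. The maps $d_e$ and $h_e$ have square zero, and those at different crossings anticommute. If $s$ and $s'$ are opposite segments at $e$, the formulas for merges and splits give
\begin{equation}\label{neck}
d_eh_e+h_ed_e=x_s+x_{s'}-H,\qquad (x_s-x_{s'})h_e=0 .
\end{equation}

Since the $x_s$ commute, the weights must anticommute. Put two \emph{marks} on every segment, and give mark $i$ the weight $w_i\in R$. Let $L_0,\dots,L_r$ be the components of $L$. Choose a segment $s_j$ on each $L_j$, with the basepoint on $s_0$.

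Let $P$ be obtained from $R$ by adjoining central variables $H,U_1,\dots,U_r$ and exterior variables $\xi_1,\dots,\xi_r$ that anticommute with the $w_i$. Put $U_0=0$, and let $\xi_j^*$ be the odd derivation dual to $\xi_j$. The bidegree $(\gr,\delta)$ is $(0,1)$ for $H$ and $U_j$, it is $(-1,0)$ for $\xi_j$, and it is $(0,0)$ on $R$. All of $P$ has $\mu=0$.

Set $\widehat C=C\otimes_{\Z[H]}P$. The operators $w_i$, $\xi_j$ and $\xi_j^*$ act on $C_A\otimes P$ from the left, with the extra sign $(-1)^{k(A)}$. They therefore anticommute with $d_e$ and $h_e$. All our maps are linear for the right action of $R[H]$.

Put $\epsilon(s)=1$ if the faces to the left of $s$ and of $s_0$ have the same color, and $\epsilon(s)=-1$ otherwise. This sign alternates along each component. For $s$ on $L_j$, define
\[
y_s=\begin{cases}x_s-U_j,&\epsilon(s)=1,\\ H-x_s-U_j,&\epsilon(s)=-1,\end{cases}
\qquad\text{and}\qquad
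\widehat d=d+\sum_{j\geq1}y_{s_j}\xi_j^* .
\]
Note that $y_{s_0}=0$.

Marks will move along \emph{routes}. The route of $L_0$ starts at $s_0$ and visits the segments of $L_0$ once each, following the orientation. For $j\geq1$, the route of $L_j$ starts at an extra position $o_j$ off the diagram, with $y_{o_j}=0$. It steps to $s_j$ and then continues in the same way.

Attach an operator $\chi$ to each step $s\to s'$. Take $\chi=\epsilon(s')h_e$ for a step through the crossing $e$, and $\chi=\xi_j$ for the step $o_j\to s_j$. These operators anticommute and have square zero. By \eqref{neck},
\begin{equation}\label{step}
\widehat d\chi+\chi\widehat d=y_{s'}-y_s .
\end{equation}
Also, $(y_s+y_{s'})\chi=(H-2U_j)\chi$ for a step of $L_j$ through a crossing.

Suppose that mark $i$ sits at position $s(i)$ on its route. The \emph{even twisted complex} is $\widehat C$ with differential
\begin{equation}\label{evenD}
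D=\widehat d+\sum_i\Big(w_i\,y_{s(i)}-w_i^2\sum_{s\to s'}(y_s+y_{s'})\chi\Big),
\end{equation}
where the inner sum is over the steps from the start of the route to $s(i)$.

It is convenient to collect terms. For $j\geq1$, let $\tau_j$ be the sum of the $w_i^2$ over the marks lying on $L_j$. Add a \emph{closing mark} on $s_j$ with weight $\xi_j^*-\tau_j\xi_j$, whose square is $-\tau_j$. The weights of all marks, closing or not, anticommute in pairs. Put
\[
\rho_e=\sum w_i^2\,(H-2U_{j(i)})\,\epsilon(s').
\]
This sum is over all pairs consisting of a mark $i$ and a step $s\to s'$ through $e$ on the way to $s(i)$, and $L_{j(i)}$ is the component of the mark. Then
\begin{equation}\label{collected}
D=d-\sum_e\rho_eh_e+\sum_mw_m\,y_{s(m)},
\end{equation}
where $m$ runs over all marks on the diagram, including the closing marks.

\section{Relation with Khovanov homology}

We now show that both twisted differentials are conjugate to untwisted ones. In particular $D^2=0$, and the homology is a link invariant up to extension of scalars.

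\begin{theorem}\label{oddmove}
In the odd theory, let $D'$ be obtained from $D$ by adding $\kappa\in S$ to the weight $t_e$. Then $D'=(1-\kappa h_e)D(1+\kappa h_e)$. Hence $F=\prod_e(1-t_eh_e)$ is a $\delta$-graded isomorphism from $(C\otimes S,d)$ to the odd twisted complex.
\end{theorem}

\begin{proof}
By Lemma~\ref{relations}, we have $Dh_e-h_eD=z_e$ and $h_eDh_e=h_ez_e=0$. So the conjugate is $D+\kappa z_e=D'$.
\end{proof}

\begin{theorem}\label{evenmove}
In the even theory, let $D'$ be obtained from $D$ by moving a mark of weight $w$ forward through a step with operator $\chi$. Then $D'=(1+w\chi)D(1-w\chi)$. The even twisted complex is $\delta$-graded homotopy equivalent to $(C\otimes R,d)$ over $R[H]$.
\end{theorem}

\begin{proof}
Let the step be $s\to s'$, and write $D=D_0+wy_s$. The operator $D_0$ involves $w$ only through the central element $w^2$, so $w$ anticommutes with $D_0$. Every term of $D_0-\widehat d$ anticommutes with $\chi$, so \eqref{step} holds with $D_0$ in place of $\widehat d$. It follows that
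\[
w\chi D-Dw\chi=w(y_{s'}-y_s)-2w^2y_s\chi,\qquad w\chi Dw\chi=w^2(y_{s'}-y_s)\chi .
\]
The conjugate of $D$ is therefore $D_0+wy_{s'}-w^2(y_s+y_{s'})\chi$, which is $D'$.

When all marks are at the starts of their routes, $D=\widehat d$. Moving them into place gives an isomorphism $F\colon(\widehat C,\widehat d)\to(\widehat C,D)$. It is a product of factors $1+w\chi$, each of which preserves $\delta$. Factors belonging to different marks commute.

Finally, map $\widehat C$ to $C\otimes R$ by sending $\xi_j$ to $0$ and $U_j$ to the operator $y_{s_j}+U_j$ on $C$. This is a chain map for $\widehat d$, and it preserves both gradings. At each resolution it is the augmentation of the Koszul complex on the $y_{s_j}$, $j\ge1$. These are, up to sign, monic linear polynomials in the distinct variables $U_j$, so the augmentation is a quasi-isomorphism. Filtering by $\ell$ shows that the whole map is one too. Both complexes are free over $R[H]$ and bounded in $\gr$, so the map is a homotopy equivalence.
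\end{proof}

\section{Spanning trees}

Let $M=\bigoplus_A M^A$ be either twisted complex, decomposed by resolutions. Let $\T$ be the sum of the $M^T$ over spanning trees $T$, and let $\pi$ be the projection onto $\T$. Note that $\T$ lies in degree $\mu=0$. Write
\[
D=v+u,\qquad u=u_1+u_0+u_{-1},
\]
where $v$ has $\mu$-degree $2$ and $u_i$ has $\mu$-degree $i$. Then $v$ preserves each $M^A$, vanishes on $\T$, and has square zero.

A \emph{contraction} is an operator $K$ that preserves each $M^A$, has $\mu$-degree $-2$ and $\delta$-degree $-1$, and satisfies $K^2=0$ and $vK+Kv=1-\pi$. On a resolution with two circles, $K$ is necessarily the inverse of $v$.

\begin{lemma}\label{cancel}
If $M$ has a contraction $K$, then $M$ is homotopy equivalent to $\T$ with differential
\[
\partial=\pi(u_0-u_1Ku_1).
\]
Let $M'$ be a second such complex on the same module. Let $1+f\colon M\to M'$ be a chain map, where the components $f_i$ of $f$ have $\mu$-degree $i\le1$. Then the induced map on $\T$ is
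\[
\Phi=1+\pi(f_0-f_1Ku_1-u_1'K'f_1).
\]
\end{lemma}

\begin{proof}
The operators $Ku$ and $uK$ strictly lower $\mu$, which is bounded, so they are nilpotent. The homological perturbation lemma \cite{Crainic} then says that
\[
I=\sum_{n\ge0}(-Ku)^n\colon\T\to M,\qquad \Pi=\pi\sum_{n\ge0}(-uK)^n\colon M\to\T
\]
are inverse homotopy equivalences, for the differential $\partial=\pi uI$ on $\T$. The induced map is $\Pi'(1+f)I$. Only terms of $\mu$-degree zero can map $\T$ to $\T$, and these are the terms listed.
\end{proof}

\subsection{The odd case.}
Here $v=\theta$ and $u=u_1=d$.

If $A$ is not a tree, it either misses a nonzero signed cut $B$ or contains a signed simple cycle $Z$. In the first case, adding the coefficients of the black faces on one side of $B$ defines a functional on $V_A$. It sends $\beta_g$ to $B(g)$, kills the $\zeta_g$, and takes the value $-a$ on $\theta$, where $a$ is defined from $B$ as in \eqref{ab}. In the second case, the white faces on the left of $Z$ give a functional that sends $\zeta_g$ to $Z(g)$, kills the $\beta_g$, and takes the value $b$ on $\theta$. Both $a$ and $b$ are units of $S$. Interior product with the functional, divided by its value on $\theta$, gives a contraction on $C_A\otimes S$, up to the sign $(-1)^{\deg g_A}$.

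Set $\gamma_e=\iota_e=1$ for $e\in E_+$. With this convention, the map ($d_e$ or $h_e$) that removes $e$ is always $\gamma_e$, and the map that adds $f$ is always $\iota_f\alpha_f$. Suppose that $T-e+f$ is a tree. We claim that
\begin{align}
(\iota_f\alpha_f)\,K\,\gamma_e\,g_T&=-\frac1a\,\iota_f\gamma_e\,g_T,\label{viacut}\\
\gamma_e\,K\,(\iota_f\alpha_f)\,g_T&=\frac{\sigma_f}{b}\,\gamma_e\iota_f\,g_T.\label{viacycle}
\end{align}
The first formula also holds for $e=f\in T$, and the second for $e=f\notin T$.

For \eqref{viacut}, the group $V_{T-e}$ is generated by $\beta_f$, and $\theta=-a\beta_f$ there. The element $\gamma_eg_T$ has $\mu=1$, so it equals $\beta_fc$ for a unique $c$ with $\mu=-1$. Then $K\gamma_eg_T=-c/a$ and $\iota_f\alpha_fc=\iota_f\beta_fc=\iota_f\gamma_eg_T$.

For \eqref{viacycle}, the group $V_{T+f}$ is generated by $\zeta_f$, and $\theta=b\zeta_f$ there. We have $\iota_f\alpha_fg_T=\sigma_f\zeta_f\iota_fg_T$, and $K$ sends this to $\sigma_f\iota_fg_T/b$.

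\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Proposition~\ref{isodd}, Theorem~\ref{oddmove} and Lemma~\ref{cancel}, it remains to compute $\partial=-\pi dKd$. All spanning trees have the same number of edges. So a contributing path removes some $e\in E_-$ and adds some $f\in E_+$, in either order. By \eqref{viacut} and \eqref{viacycle}, the two orders together contribute $(1/a-1/b)\gamma_eg_T$. Putting $\gamma_e\gamma_T$ in increasing order produces the sign in \eqref{oddformula}.
\end{proof}

\subsection{The even case.}
For a circle $O$ that misses the basepoint, put
\[
w_O=\sum_{m\text{ on }O}\epsilon(s(m))\,w_m ,
\]
including closing marks in the sum. By \eqref{collected}, $v=\sum_Ow_Ox_O$, where $x_O$ now multiplies according to the rule $x_O^2=0$. The operator $u_1$ is obtained from $d-\sum\rho_eh_e$ by using the saddles of the theory with $H=0$, leaving the coefficients $\rho_e$ unchanged.

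\begin{lemma}\label{unit}
If every segment carries at least one non-closing mark, then $w_O^2$ is a unit of $S$, and the even twisted complex has a contraction.
\end{lemma}

\begin{proof}
Let $[s]$ be $1$ if $s$ lies on $O$ and $0$ otherwise. The weights anticommute and $[s_0]=0$, so
\[
w_O^2=\sum_iw_i^2\,\big([s(i)]-[s_{j(i)}]\big),
\]
summed over the non-closing marks on the diagram. The coefficients are $0$ or $\pm1$, so it suffices to show that one is nonzero.

If all vanish, then the segments of $O$ make up a union of components of $L$ that omits $L_0$. Since the diagram is connected, this union crosses some other component. At such a crossing each arc of the resolution joins the two strands, which is a contradiction.

Now choose one such circle $O$ in each disconnected resolution. Weights of distinct circles anticommute, so $K=w_O^{-1}\,\partial/\partial x_O$ is a contraction.
\end{proof}

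If $A$ has two circles, write $w_A$ for the weight of the one missing the basepoint. For a tree $T$ and an edge $g$, let $T\triangle g$ be the resolution obtained by changing $T$ at $g$. It has two circles. Put $r_g=1$ if $g$ is $0$-resolved in $T$, and $r_g=-\rho_g$ if it is $1$-resolved. Finally, put
\[
\Xi=\sum_m\Big(\frac{1-\epsilon(s(m))}2\,H-U_{j(m)}\Big)w_m .
\]
We have $\T=\bigoplus_TP$. The differential is the following matrix of operators on $P$:
\begin{equation}\label{evenformula}
\begin{split}
\partial T={}&\Big(\Xi-\sum_{g\in E}\rho_g\,w_{T\triangle g}^{-1}\Big)T\\
&+\sum_{e,f}\varphi_e(T)\,\varphi_f(T-e)\,r_er_f\,\big(w_{T-e}^{-1}-w_{T+f}^{-1}\big)(T-e+f).
\end{split}
\end{equation}
The second sum is over all $e\in T$ and $f\notin T$ for which $T-e+f$ is a tree.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Theorem~\ref{evenmove} and Lemmas~\ref{cancel} and~\ref{unit}, it remains to compute $\pi(u_0-u_1Ku_1)$. Every $x_s$ vanishes on a tree, so $\pi u_0=\Xi$.

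Consider a path $T\to A\to T'$ of two crossing changes between trees, and let $O$ be the circle of $A$ missing the basepoint. The first saddle in $u_1$ sends $1$ to $x_O$. Then $K$ sends $x_O$ to $-w_A^{-1}\cdot1$, where the sign is $(-1)^{k(A)}$. The second saddle sends $1$ to $1$. So the path contributes $w_A^{-1}$ times the signs and coefficients of its two steps.

If both steps are at $g$, the signs cancel and the coefficients multiply to $-\rho_g$. Otherwise $T'=T-e+f$. There are then two paths, with the same coefficient $r_er_f$ and opposite signs.
\end{proof}

For a knot with $H=0$, we have $P=R$ and $\Xi=\rho_e=0$. This gives the formula in the introduction.

\section{The homological grading}

The twisted differential does not respect $\gr$. However, we can follow the operator $\lambda^{\gr}$ through the conjugation $F$, one elementary move at a time. We first record the map $\Phi$ that Lemma~\ref{cancel} assigns to each move.

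\subsection{Elementary moves.}
In the odd theory, add $\kappa$ to $t_c$. Write $a,b$ for the forms \eqref{ab} before the move and $a',b'$ for those after it, and assume that all are units. By Theorem~\ref{oddmove},
\[
\Phi=1+\kappa\,\pi(h_cKd+dK'h_c).
\]
Formulas \eqref{viacut} and \eqref{viacycle} give its entries. The diagonal entry at $T$ is $(a/a')^{\sigma_c}$ if $c\in T$ and $(b'/b)^{\sigma_c}$ if $c\notin T$, using the fundamental cut or cycle of $c$. The other terms of $\Phi g_T$ are
\[
\begin{array}{ll}
\displaystyle\kappa\sum_{f\in E_+\setminus T}\Big(\frac1b-\frac1{a'}\Big)g_{T-c+f}&\text{if }c\in T\cap E_+,\\[16pt]
\displaystyle\kappa\sum_{e\in E_-\cap T}\Big(\frac1a-\frac1{b'}\Big)\gamma_e\iota_c\,g_T\qquad&\text{if }c\in E_-\setminus T,
\end{array}
\]
summed over the exchanges that give trees. There are no other terms.

In the even theory, move a mark of weight $w$ through one step $s\to s'$ of its route. Put $\eta=1$ for a forward move and $\eta=-1$ for a backward move. By Theorem~\ref{evenmove}, the isomorphism is $1+\eta w\chi$. For the step $o_j\to s_j$, we get $\Phi=1+\eta w\xi_j$. For a step through the crossing $c$, the computation that proved \eqref{evenformula} gives
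\[
\Phi T=T+\eta\,\epsilon(s')\Big(\sum\varphi\,r\,w\,w_A^{-1}\,T'-\sum\varphi\,r'\,(w_A')^{-1}w\,T'\Big).
\]
Both sums are over paths $T\to A\to T'$ between trees, and $\varphi$ is the product of the two cube signs. In the first sum the second step changes $c$ from $1$ to $0$; in the second sum the first step does. The factor $r$ or $r'$ is the coefficient of the remaining step. It is $1$ if that step goes from $0$ to $1$, and $-\rho_g$ if it goes from $1$ to $0$ at $g$. The primes on $r'$ and $w'_A$ indicate values after the move.

\subsection{The operator $G$.}
Let $D^\lambda$ and $F^\lambda$ be obtained from $D$ and $F$ by dividing all the weights $t_e$, or all the weights $w_i$, by $\lambda$. We pass from $D^\lambda$ back to $D$ by elementary moves, as follows.

In the odd theory, replace $t_e/\lambda$ by $t_e$ for one edge at a time. The forms $a$ and $b$ remain units.

In the even theory, treat one mark at a time. Move it back to the start of its route, where it contributes nothing to $D$. Change its weight from $w_i/\lambda$ to $w_i$, and move it forward to its original place. Every segment began with two marks, so Lemma~\ref{unit} applies at each stage. Its proof is unaffected by the powers of $\lambda$.

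Let $\Phi_1,\dots,\Phi_N$ be the matrices of these moves, in order, and define
\[
G=\Phi_N\cdots\Phi_1\,\lambda^{\gr}\colon\T\to\T .
\]
The last factor is diagonal. It multiplies $T$ by $\lambda^{\ell(T)-n_-}$ and each $\xi_j$ by $\lambda^{-1}$.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The operators $h_e$ and $\xi_j$ lower $\gr$ by one, and the untwisted differential raises it by one. Hence
\[
\lambda^{\gr}F=F^\lambda\lambda^{\gr},\qquad\lambda^{\gr}D=\lambda D^\lambda\lambda^{\gr}.
\]
So $\lambda^{\gr}$ is a chain map from $(M,D)$ to $(M,\lambda D^\lambda)$, and the second complex has the same cycles and boundaries as $(M,D^\lambda)$. This map preserves $\mu$ and the resolution. By the degree count in Lemma~\ref{cancel}, the map it induces on $\T$ is its restriction to $\T$.

Factors of $F$ belonging to different edges, or to different marks, commute. So our sequence of moves composes to $F(F^\lambda)^{-1}$. It follows that $G\partial=\lambda\,\partial G$, and that $G$ acts on homology as
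\[
F(F^\lambda)^{-1}\lambda^{\gr}=F\lambda^{\gr}F^{-1}.
\]
Under the equivalences of Theorems~\ref{oddmove} and~\ref{evenmove}, this is multiplication by $\lambda^i$ in homological degree $i$. For $i\ne i'$, the element $\lambda^i-\lambda^{i'}$ is a unit of $S$. So the $\lambda^i$-eigenspace is exactly the summand of degree $i$, torsion included. All maps used are $H$-linear, so the argument also applies with $H=0$.
\end{proof}

\section{An example}\label{example}

Let $\Gamma$ consist of two vertices joined by three paths, each with $p\ge2$ edges, all oriented from the first vertex to the second. Let two paths be positive and the third negative. Up to mirror image, $L$ is the pretzel link $P(p,p,-p)$. Its odd Khovanov homology contains $\Z/p$ by \cite{ES}, which gives a test of our signs.

In this section, write $x_i$, $y_j$, $z_k$ for the variables $t_e$ on the three paths, and $X,Y,Z$ for their sums. A spanning tree omits one edge from each of two paths. Let $T_{ij}$, $T'_{jk}$ and $T''_{ik}$ omit the edges with the indicated indices. Formula \eqref{oddformula} gives a two-term complex $S^{p^2}\to S^{2p^2}$, with
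\[
\partial T_{ij}=\sum_k\Big(\frac1{x_i+y_j-z_k}-\frac1{X-Z}\Big)T'_{jk}
+\sum_k\Big(\frac1{x_i+y_j-z_k}-\frac1{Y-Z}\Big)T''_{ik}.
\]

We compute the kernel over $S/nS$, for $n=0$ or $n\ge2$. Let $\sum c_{ij}T_{ij}$ be a chain. Fix $j$, and put $b=X-Z$ and $\kappa_j=b^{-1}\sum_ic_{ij}$. The coefficients of the $T'_{jk}$ in its boundary vanish exactly when the function
\[
\psi(z)=\sum_i\frac{c_{ij}}{x_i+y_j-z}-\kappa_j
\]
vanishes at every $z_k$. Since differences of the $z_k$ are units, this means that
\[
\psi(z)=-\kappa_j\,\frac{\prod_k(z-z_k)}{\prod_i(z-x_i-y_j)} .
\]
Taking residues expresses the $c_{ij}$ as unit multiples of $\kappa_j$. Comparing coefficients of $1/z$ at infinity shows that the only remaining condition is
\begin{equation}\label{condition}
\kappa_j\,b=\kappa_j\,(X+p\,y_j-Z),
\end{equation}
that is, $p\kappa_j=0$. The same argument applies to the $T''_{ik}$. Together they show that the kernel consists of the vectors
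\[
c_{ij}=\kappa\,\frac{\prod_k(x_i+y_j-z_k)}{\prod_{i'\ne i}(x_i-x_{i'})\prod_{j'\ne j}(y_j-y_{j'})},\qquad p\kappa=0 .
\]
So $\partial$ is injective over $S$, and the torsion of its cokernel is $S/pS$. The reduced odd Khovanov homology of $L$ is therefore $\Z^{p^2}\oplus\Z/p$.

Now take $p=3$, so that $L$ is a knot, and use the weights of \cite{Manion}, with an independent variable on each segment. The signs on the vertical differential are unique up to an overall sign \cite[Proposition 2.2]{Manion}. So the reduced complex there is $(C,d+\theta)$, where $\pm\theta$ is the sum over segments $s$ of the variable of $s$ times the class of $s-s_0$ in $V$. These classes span $V$. Thus $\theta$ is a generic element of $V$, and its components in $V_b$ and $V_w$ are independent. The convention for exceptional faces affects only the sign of the second component.

Work over the field of rational functions in these variables over $\Z/3$. Write the $V_b$-component of $\theta$ as $-\sum\sigma_gt_g\beta_g$ for suitable linear forms $t_g$. The calculation above then applies, with one change: $b$ now depends only on the $V_w$-component, so it is independent of the $x_i,y_j,z_k$. Equation \eqref{condition} forces $\kappa_j=0$. Hence $\partial$ is injective, and the twisted homology has dimension $9$. But the reduced odd Khovanov homology of $L$ with $\Z/3$ coefficients has dimension $11$. So the complex of \cite{Manion} does not compute integral odd Khovanov homology for this knot.

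The reason is visible in Lemma~\ref{relations}. The differences of opposite segments at a crossing $e$ are $\pm(\zeta_e-\sigma_e\beta_e)$ and $\pm(\zeta_e+\sigma_e\beta_e)$, and $h_e$ is a null-homotopy only for the first. Our twisting element $\theta=\sum t_ez_e$ uses only these null-homotopic differences.

\begin{thebibliography}{99}

\bibitem{BLS} J. Baldwin, A. Levine and S. Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications 26 (2017).

\bibitem{BCD} A. Banerjee, A. Chakraborty and S. K. Das, \emph{A spanning tree model for Khovanov homology, Rasmussen's $s$-invariant and exotic discs in the $4$-ball}, arXiv:2504.02625.

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem{BS} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

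\bibitem{Bloom} J. Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. 17 (2010).

\bibitem{CK} A. Champanerkar and I. Kofman, \emph{Spanning trees and Khovanov homology}, arXiv:math/0607510.

\bibitem{Crainic} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{DL} Z. Dancso and A. Licata, \emph{Odd Khovanov homology for hyperplane arrangements}, arXiv:1205.2784.

\bibitem{ES} M. Ebert and L. Schelstraete, \emph{A local $\mathfrak{gl}_{1|1}$-action on odd Khovanov homology}, arXiv:2511.00947.

\bibitem{HN} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. 17 (2013).

\bibitem{Jaeger} T. Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, arXiv:1109.1805.

\bibitem{Manion} A. Manion, \emph{A sign assignment in totally twisted Khovanov homology}, Algebr. Geom. Topol. 14 (2014), 753--767; arXiv:1109.4982. We follow the September 2011 arXiv text.

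\bibitem{MW} J. Migdail and S. Wehrli, \emph{A module structure on odd Khovanov homology and the odd invariant for ribbon 2-knots}, arXiv:2607.04018.

\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{Roberts} L. Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol. 19 (2015), 1--59.

\bibitem{Sano} T. Sano, \emph{A $y$-ification of Khovanov homology}, arXiv:2602.17435.

\bibitem{Schuetz} D. Sch\"utz, \emph{A scanning algorithm for odd Khovanov homology}, arXiv:2008.07410.

\bibitem{Wehrli} S. Wehrli, \emph{A spanning tree model for Khovanov homology}, arXiv:math/0409328.

\end{thebibliography}

\end{document}
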